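\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Snevily's conjecture with unrestricted set sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a set of $s\ge3$ non-negative integers. We prove that an $L$-intersecting Sperner family in $2^{[n]}$ has at most $\binom ns$ members once $n$ exceeds a power of $\max L$, with no assumption on the sizes of the members. This confirms conjectures of Snevily and of Gao, Liu and Xu for every fixed such $L$ and large $n$. We also obtain a stability result with the optimal exponent. The proof shows that a nearly extremal family with $0\notin L$ must resemble a tight design, which forces a Charlier polynomial to have only integer zeros.
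\end{abstract}

\section{Introduction}

\subsection{Restricted intersections}
Let $L=\{\ell_1<\dots<\ell_s\}$ be a set of non-negative integers. A family $\cF\subseteq2^{[n]}$ is \emph{$L$-intersecting} if $|A\cap B|\in L$ for all distinct $A,B\in\cF$, and it is \emph{Sperner} if no member contains another. Extending Fisher's inequality, Ray-Chaudhuri and Wilson~\cite{RW} showed that a uniform $L$-intersecting family has at most $\binom ns$ members. In 1995, Snevily predicted that uniformity is not needed.

\begin{conj}[Snevily~\cite{Sn95}]\label{conj:S}
If $\cF\subseteq2^{[n]}$ is $L$-intersecting and all its members have size greater than $\ell_s$, then $|\cF|\le\binom ns$.
\end{conj}

Such a family is Sperner, and Gao, Liu and Xu suggested that this property alone suffices.

\begin{conj}[Gao--Liu--Xu~\cite{GLX}]\label{conj:GLX}
If $n\ge2s-1$ and $\cF\subseteq2^{[n]}$ is an $L$-intersecting Sperner family, then $|\cF|\le\binom ns$.
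\end{conj}

The general bound known in both settings is $\sum_{i\le s}\binom{n-1}i=\binom ns+\binom n{s-2}+\cdots$, see~\cite{Sn94,Sn03,GLX}. Snevily~\cite{Sn95} proved his conjecture for $L=\{0,\dots,s-1\}$, and the case $0\in L$ is well understood.

\begin{theorem}[Gao--Liu--Xu~\cite{GLX}]\label{thm:GLX}
If $0\in L$ and $n\ge3s^2$, then every $L$-intersecting Sperner family $\cF\subseteq2^{[n]}$ has $|\cF|\le\binom ns$. Equality holds only for $L=\{0,\dots,s-1\}$ and $\cF=\binom{[n]}s$.
\end{theorem}

For $0\notin L$, the results in the literature require the members to be small. Gao, Liu and Xu~\cite{GLX} obtained the bound $\binom ns$ when $n$ is large in terms of the maximum size $k$ of a member. Liu, Yu, Feng and Wu~\cite{LYFW} proved Conjecture~\ref{conj:S} for $n\ge s\binom{k^2}{\ell_1+1}+\ell_1$, which forces $k=O(n^{1/4})$. In this range a large family must have a common element. Random sets of size about $\sqrt n$, however, already have intersections of constant size, and this is the scale of designs with bounded intersection numbers. So both conjectures remained open even for fixed $L$ and large $n$. Ge, Xu and Zhao~\cite{GXZ} recently settled Frankl's analogous conjecture on set-wise differences for fixed $L$. In their problem the hypothesis bounds the diameter of the family, so this scale does not arise.

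Our main result removes all dependence on the sizes of the members.

\begin{theorem}\label{thm:main}
For every $s\ge3$ there is $\gamma=\gamma(s)$ such that the following holds whenever $n\ge\ell_s^{\,\gamma}$. Every $L$-intersecting Sperner family $\cF\subseteq2^{[n]}$ has $|\cF|\le\binom ns$, with equality if and only if $L=\{0,\dots,s-1\}$ and $\cF=\binom{[n]}s$.
\end{theorem}

\begin{cor}
Conjectures~\ref{conj:S} and~\ref{conj:GLX} hold for every fixed $L$ with $|L|\ge3$ and all sufficiently large $n$.
\end{cor}

We deduce Theorem~\ref{thm:main} from a stability result.

\begin{theorem}\label{thm:stab}
For all $s\ge3$ and $\varepsilon>0$ there is $\gamma=\gamma(s,\varepsilon)$ such that the following holds. If $L\ne\{0,\dots,s-1\}$ and $n\ge\ell_s^{\,\gamma}$, then every $L$-intersecting Sperner family $\cF\subseteq2^{[n]}$ satisfies
\[
|\cF|\le\binom ns-n^{s-1-\varepsilon}.
\]
\end{theorem}

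The exponent $s-1$ is best possible: for $L=\{1,\dots,s\}$, there are $\binom ns-\binom{n-1}{s-1}$ sets of size $s+1$ through a fixed point. We do not prove the two conjectures in full. Our argument leaves open the range $n<\ell_s^{\,\gamma}$, and it does not cover $s=2$, where the general bound above is $\binom n2+1$.

\subsection{Our method}
We start from an identity between inclusion matrices whose coefficients alternate in sign. Binomial expansions of this kind go back to~\cite{RW,FW} and were recently combined with non-shadows by Ai and Liu~\cite{AL}. Signs have been used to bound dimensions in, for example,~\cite{BM,HKP}. Our contribution is to extract structure when the resulting bound is nearly attained.

First, if $|\cF|$ is close to $\binom ns$ and $0\notin L$, then on $\cF$ the monomials of degree $s-1$ can be rewritten in degree $s$. We show that this rewriting is essentially multiplication by one linear form. It follows that, after a common core is removed, almost all members have size about $\sqrt{\lambda n}$ for some $\lambda>0$ determined by $L$ and the core. Second, we show that such a family is an approximate design. Hence a translate of $L$ is exactly the zero set of the \emph{Charlier polynomial} $C_s$, defined by
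\begin{equation}\label{eq:gf}
\sum_{j\ge0}C_j(t)\frac{z^j}{j!}=(1+z)^te^{-\lambda z}.
\end{equation}
This is an approximate, non-uniform counterpart of the classical fact that the intersection numbers of a tight design are zeros of a Hahn polynomial~\cite{Del,RW}. The last step is arithmetic.

\begin{theorem}\label{thm:charlier}
For all $s\ge3$ and $\lambda>0$, the polynomial $C_s$ has a zero that is not an integer.
\end{theorem}

This fails for $s=2$, since $\lambda=u(u+1)$ gives the zeros $u^2$ and $(u+1)^2$. Our proof borrows Bannai's idea~\cite{Ban} of comparing sums of opposite zeros with zeros of a Hermite polynomial. See Xiang~\cite{Xiang} for the classification of exact tight designs.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:pre} contains our tools and a warm-up. The three steps above occupy Sections~\ref{sec:stab}, \ref{sec:design} and~\ref{sec:zeros}. Theorems~\ref{thm:main} and~\ref{thm:stab} are deduced at the end of Section~\ref{sec:design}.

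\medskip
\noindent\textbf{Notations.} We write $(t)_j=t(t-1)\cdots(t-j+1)$ and $\binom n{\le j}=\sum_{i\le j}\binom ni$. For $v\in\R^n$ and $A\subseteq[n]$, let $v(A)=\sum_{l\in A}v_l$, and let $|v|$ be the Euclidean norm. The operator, Frobenius and trace norms of a matrix are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. We use $\preceq$ for the positive semidefinite order. All projections are orthogonal.

\section{Preliminaries}\label{sec:pre}

\subsection{Some useful tools}

\begin{theorem}[Frankl--Wilson~\cite{FW}]\label{thm:FW}
A family in $2^{[n]}$ with at most $j$ intersection sizes has at most $\binom n{\le j}$ members.
\end{theorem}

\begin{lemma}[Douglas~\cite{Dou}]\label{lem:douglas}
If $YY^T\preceq ZZ^T$, then $Y=ZT$ for a matrix $T$ with $\|T\|\le1$ whose columns are orthogonal to $\ker Z$.
\end{lemma}

\begin{lemma}\label{lem:poincare}
Let $1\le r\le N/2$. Let $g$ and $g'$ be real functions on $\binom{[N]}r$ and $\binom{[N]}{r-1}$, and let $\bar g$ be the mean of $g$. Then
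\[
\sum_S(g(S)-\bar g)^2\le\sum_S\sum_{l\in S}\big(g(S)-g'(S\setminus\{l\})\big)^2.
\]
\end{lemma}
\begin{proof}
We may assume $\bar g=0$. Put $Hg(R)=\sum_{S\supset R}g(S)$ for $|R|=r-1$. The minimum of the right side over $g'$ is $r|g|^2-|Hg|^2/(N-r+1)$. The eigenvalues of $H^TH$ are $(r-i)(N-r+1-i)$ for $0\le i\le r$, where $i=0$ corresponds to the constants. Thus $|Hg|^2\le(r-1)(N-r)|g|^2$.
\end{proof}

The next lemma is an elementary relative of the weak monotonicity of quantum entropy~\cite{LR}. A \emph{flattening} of a tensor is the matrix obtained by dividing its indices between rows and columns.

\begin{lemma}\label{lem:tensor}
Let $\cT_1,\cT_2$ be real tensors with indices $a,b,c,d$. Suppose that the flattenings $(ab\,|\,cd)$ of $\cT_1$ and $(cb\,|\,ad)$ of $\cT_2$ have rank at most $r$. Suppose also that the flattenings $(c\,|\,abd)$ of $\cT_1$ and $(a\,|\,cbd)$ of $\cT_2$ have operator norm at most $\sigma$. Then $|\langle\cT_1,\cT_2\rangle|\le r\sigma^2$.
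\end{lemma}
\begin{proof}
Write $\cT_1=\sum_iY_i(a,b)Z_i(c,d)$ and $\cT_2=\sum_jY'_j(c,b)Z'_j(a,d)$, each with at most $r$ terms, where $(Y_i)$ and $(Y'_j)$ are orthonormal systems of matrices. The norm assumption says that $\sum_iZ_iZ_i^T\preceq\sigma^2I$ and $\sum_jZ'_jZ_j'^T\preceq\sigma^2I$. So $\sum_{i,j}\|Y_i^TZ'_j\|_F^2$ and $\sum_{i,j}\|Y_j'^TZ_i\|_F^2$ are both at most $r\sigma^2$. Apply Cauchy--Schwarz to $\langle\cT_1,\cT_2\rangle=\sum_{i,j}\langle Y_i^TZ'_j,Y_j'^TZ_i\rangle$.
\end{proof}

\subsection{Warm up: an alternating identity}
For the rest of this section, let $\ell_1\ge1$ and let $\cG$ be an $L$-intersecting family whose members have size greater than $\ell_s$. We have $(t-\ell_i)(t)_j=(t)_{j+1}-(\ell_i-j)(t)_j$, and $\ell_i-j\ge1$ for $j<i$. Multiplying in one factor at a time gives
\[
f(t):=\frac1{s!}\prod_{i=1}^s(t-\ell_i)=\sum_{j=0}^s(-1)^ja_j\binom t{s-j},\qquad \frac1{s!}\le a_j=O(\ell_s^s).
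\]
Here $a_0=1$ and $a_1=\frac1s\sum_i(\ell_i-i+1)$. We set $\beta=\sqrt{a_1}\ge1$.

Let $W_j$ be the $\cG\times\binom{[n]}j$ matrix whose $(A,S)$ entry is $f(|A|)^{-1/2}$ if $S\subseteq A$, and $0$ otherwise. Since $f$ vanishes on $L$,
\begin{equation}\label{eq:id}
W_sW_s^T-a_1W_{s-1}W_{s-1}^T+a_2W_{s-2}W_{s-2}^T-\dots=I.
\end{equation}
The positive terms must have total rank at least $|\cG|$. This already recovers Snevily's bound $|\cG|\le\binom ns+\binom n{s-2}+\cdots$.

Let $V_j\subseteq\R^{\cG}$ be spanned by the columns of $W_0,\dots,W_j$, so that $\dim V_j=O(n^j)$. For every projection $\Pi$ that kills $V_{s-2}$, identity \eqref{eq:id} gives
\begin{equation}\label{eq:proj}
\Pi W_sW_s^T\Pi=\Pi+\beta^2\,\Pi W_{s-1}W_{s-1}^T\Pi.
\end{equation}
In particular, $\Pi W_s$ has the same rank as $\Pi$, and its nonzero singular values are at least $1$.

On any space indexed by sets, let $D_l$ be the diagonal projection onto the sets containing $l$. Let $U_l$ send the basis vector of a set $S$ to that of $S\cup\{l\}$ if $l\notin S$, and to $0$ otherwise. Put $U_v=\sum_lv_lU_l$ for $v\in\R^n$. Then $U_lU_l^T=D_l$ and
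\begin{equation}\label{eq:mult}
D_lW_j=W_{j+1}U_l+W_jD_l.
\end{equation}

\subsection{Three estimates}
From now on $s\ge3$ is fixed, and we work along a sequence of instances with $n\to\infty$ and $\ell_s=n^{o(1)}$. Constants in $O(\cdot)$ depend only on $s$. We use the following conventions.
\begin{itemize}
\item $a\lesssim b$ means $a\le n^{o(1)}b$, and $a\ll b$ means $a\le n^{-c}b$ for some constant $c>0$ and all large $n$.
\item $\eta$ denotes a quantity with $|\eta|\ll1$. It may change at each occurrence, and the bound is uniform over the sets and indices under discussion.
\item A family is \emph{dense} if it has $\gtrsim n^s$ members. A property holds for \emph{almost all} members if it fails for $\ll n^s$ of them.
\item A family has \emph{scale $k$} if all its members have size in $[k/2,k]$. Every dense family contains a dense family of some scale.
\end{itemize}
If $a\ll1$ fails, then $a\gtrsim1$ along a subsequence. Given a function $g$ on a family, apply this to the supremum of those $t\ge0$ for which $g\ge t$ on at least $tn^s$ members. This yields a dichotomy:
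\begin{quote}
$(*)$ Either $g\le|\eta|$ on almost all members, or along a subsequence $g\gtrsim1$ on a dense subfamily.
\end{quote}

For $k>\ell_s$ we have $1\le\frac{k-i+1}{k-\ell_i}\le1+\frac{\ell_s(\ell_s+1)}k$, and therefore $1\le\binom ks/f(k)\le1+n^{o(1)}/k$. So if $\cG$ has scale $k$, then
\begin{equation}\label{eq:norms}
\|W_s\|_F^2\le(1+n^{o(1)}/k)|\cG|\qquad\text{and}\qquad\|W_{s-1}\|_F^2\lesssim|\cG|/k.
\end{equation}
Our first estimate says that a large family has a large $(s-1)$-shadow in a spectral sense.

\begin{lemma}\label{lem:shadow}
If $\cG$ has scale $k$ and $W_{s-1}=R+E$, then $|\cG|\le n\rank R+k\|E\|_F^2+O(n^{s-2})$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the projection whose kernel is spanned by $V_{s-2}$ and the columns of all $D_lR$. Every column of $W_s$ is a column of some $D_lW_{s-1}$. By \eqref{eq:proj},
\[
\rank\Pi\le\|\Pi W_s\|_F^2\le\sum_l\|D_lE\|_F^2\le k\|E\|_F^2.\qedhere
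\]
\end{proof}

\begin{lemma}\label{lem:degree}
If $\cG$ has scale $k$, then each $l\in[n]$ lies in at most $\frac kn\binom ns+e_l$ members of $\cG$, where $e_l\ge0$ and $\sum_le_l\lesssim|\cG|+kn^{s-2}$.
\end{lemma}
\begin{proof}
Let $M=W_s^TW_s$. By \eqref{eq:proj}, $M\succeq P$ for a projection $P$ of rank $|\cG|-O(n^{s-2})$. Put $e(S)=\max\{M_{SS}-1,0\}$. By \eqref{eq:norms},
\[
\sum_Se(S)\le\tr(M-P)\lesssim|\cG|/k+n^{s-2}.
\]
If $l$ lies in $d$ members, then
\[
\frac{sd}k\le\sum_{A\ni l}\frac s{|A|}\cdot\frac{\binom{|A|}s}{f(|A|)}=\sum_{S\ni l}M_{SS}\le\binom{n-1}{s-1}+\sum_{S\ni l}e(S).
\]
So we may take $e_l=\frac ks\sum_{S\ni l}e(S)$.
\end{proof}

\begin{lemma}\label{lem:linear}
If $|v|\le2$, then $W_sU_v=\diag(v(A))W_{s-1}+R+E$, where $\rank R=O(n^{s-3/2})$ and $\|E\|_F\le n^{-1/4}\|W_{s-1}\|_F$.
\end{lemma}
\begin{proof}
The $(A,S)$ entry of $W_sU_v$ is $(v(A)-v(S))W_{s-1}(A,S)$. Moreover,
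\[
\sum_{|S|=s-1}v(S)^2=\binom{n-2}{s-2}|v|^2+\binom{n-2}{s-3}\Big(\sum_lv_l\Big)^2=O(n^{s-2}).
\]
Hence only $O(n^{s-3/2})$ columns have $|v(S)|>n^{-1/4}$. Put the terms $-v(S)W_{s-1}(A,S)$ from these columns into $R$, and the others into $E$.
\end{proof}

\section{Stability}\label{sec:stab}
This section determines the approximate shape of a nearly extremal family.

\begin{prop}\label{prop:uniform}
Let $L\ne\{0,\dots,s-1\}$, and let $\cF$ be an $L$-intersecting Sperner family with $|\cF|\ge\binom ns-|\eta|n^{s-1}$. Then, after passing to a subsequence, there is a set $X$ with $|X|\le\ell_1$ such that
\[
\lambda:=\frac1s\sum_{i=1}^s(\ell_i-|X|-i+1)>0,
\]
and almost all members of $\cF$ contain $X$ and have size $(1+\eta)\sqrt{\lambda n}$.
\end{prop}

\subsection{Reductions}
Suppose first that $0\in L$. We argue as in~\cite{GLX}. By Theorem~\ref{thm:FW}, each point lies in at most $\binom n{\le s-1}$ members, and there are at most $\binom n{\le s-1}$ members of size at most $s$. Double counting gives $|\cF|\le(\frac s{s+1}+o(1))\binom ns$, a contradiction. So $\ell_1\ge1$.

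\begin{claim}\label{cl:trim}
All but $O(n^{s-2})$ members $A\in\cF$ satisfy $\ell_s<|A|\le3\sqrt{\ell_sn}$.
\end{claim}
\begin{poc}
Any $r=\lceil\sqrt{n/\ell_s}\rceil$ members of size above $3\sqrt{\ell_sn}$ would cover at least $3n-\binom r2\ell_s>n$ points. So there are fewer than $r$ such members.

Let $\cF^+$ consist of the members of size greater than $\ell_s$, and let $e=|\cF\setminus\cF^+|$. For $A\in\cF$, consider the multilinear reduction of $\prod_{\ell\in L,\,\ell<|A|}(\sum_{l\in A}x_l-\ell)$. Since $\cF$ is Sperner, it vanishes at every member except $A$. Thus every function on $\cF^+$ is given by a polynomial of degree at most $s$. Also, $e$ linearly independent polynomials of degree at most $s-1$ vanish on $\cF^+$.

Order the multilinear monomials by degree, and then lexicographically. Call $S$ \emph{leading} if $\prod_{l\in S}x_l$ is the leading monomial of a multilinear polynomial vanishing on $\cF^+$. Supersets of leading sets are leading, and at least $e-\binom n{\le s-2}$ sets of size $s-1$ are leading. Counting their supersets of size $s$, we get
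\[
|\cF|-e=|\cF^+|\le\binom n{\le s}-\frac{n-s+1}s\left(e-\binom n{\le s-2}\right).
\]
As $|\cF|\ge\binom ns-n^{s-1}$, this gives $e=O(n^{s-2})$.
\end{poc}

We delete the exceptional members, which preserves the hypothesis on $|\cF|$. Now Section~\ref{sec:pre} applies to every subfamily of $\cF$, and all members have size $\lesssim\sqrt n$.

\subsection{An approximate hyperplane}

\begin{claim}\label{cl:koszul}
There are a vector $w\in\R^n$ with $|w|\le1+O(1/n)$ and a matrix $\Delta$ with $\|\Delta\|_F^2\ll n^{s-1}$ such that, for the family $\cF$, all columns of $\beta W_{s-1}-W_s(U_w+\Delta)$ lie in $V_{s-2}$.
\end{claim}
\begin{poc}
Let $\Pi$ and $\Pi'$ be the projections with kernels $V_{s-2}$ and $V_{s-3}$. Let $K$ be the projection onto $\ker(\Pi W_s)$. By \eqref{eq:proj} and our assumption on $|\cF|$,
\[
\rank K=\binom ns-|\cF|+\dim V_{s-2}\ll n^{s-1}.
\]
Lemma~\ref{lem:douglas} and \eqref{eq:proj} give a matrix $T$ with
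\[
\beta\Pi W_{s-1}=\Pi W_sT,\qquad\|T\|\le1,\qquad KT=0.
\]
We must show that $T$ is close to some $U_w$. To do so, we look one level lower. By \eqref{eq:id},
\[
a_2\Pi'W_{s-2}W_{s-2}^T\Pi'\preceq\Pi'+\beta^2\Pi'W_{s-1}W_{s-1}^T\Pi'.
\]
Lemma~\ref{lem:douglas} with $Z=[\Pi',\ \beta\Pi'W_{s-1}]$ gives $W_{s-2}=E+W_{s-1}T'+R$, where $\|E\|,\|T'\|\lesssim1$ and the columns of $R$ lie in $V_{s-3}$. Multiply this equation by $\beta\Pi D_l$. Using \eqref{eq:mult} and $\Pi D_lR=0$, we obtain
\[
\Pi W_s\,(TU_l-\beta U_lT'-TD_lT')=\beta\Pi D_lE.
\]
Since $|\Pi W_sy|\ge|(I-K)y|$ for every $y$, it follows that
\[
\|TU_l-\beta U_lT'\|_F\le\beta\|D_lE\|_F+\|D_lT'\|_F+\beta\|KU_lT'\|_F.
\]
The matrices $E$ and $T'$ have $\binom n{s-2}$ columns. Hence $\sum_l\|D_lE\|_F^2\lesssim n^{s-3/2}$ and $\sum_l\|D_lT'\|_F^2\lesssim n^{s-2}$. Also $\sum_l\|KU_l\|_F^2=s\rank K$. Altogether,
\begin{equation}\label{eq:commute}
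\sum_l\|TU_l-\beta U_lT'\|_F^2\ll n^{s-1}.
\end{equation}

Let $|S'|=s$, $|S|=s-1$ and $l\in S$. The $(S',S\setminus\{l\})$ entry of $TU_l-\beta U_lT'$ equals
\[
T(S',S)\ \text{ if }l\notin S',\qquad T(S',S)-\beta T'(S'\setminus\{l\},S\setminus\{l\})\ \text{ if }l\in S'.
\]
By \eqref{eq:commute} and the first case, $\sum_{S\not\subseteq S'}T(S',S)^2\ll n^{s-1}$. For $j\in[n]$, let $w_j$ be the mean of $g_j(S)=T(S\cup\{j\},S)$ over the $(s-1)$-sets avoiding $j$. When $S'=S\cup\{j\}$, the subtracted term in the second case depends only on $j$ and $S\setminus\{l\}$. So Lemma~\ref{lem:poincare} and \eqref{eq:commute} give $\sum_j\sum_S(g_j(S)-w_j)^2\ll n^{s-1}$. Thus $\Delta=T-U_w$ is as required. Finally, $\binom{n-1}{s-1}|w|^2\le\|T\|_F^2\le\binom n{s-1}$.
\end{poc}

\begin{claim}\label{cl:plane}
Almost all $A\in\cF$ satisfy $w(A)=\beta+\eta$.
\end{claim}
\begin{poc}
Otherwise, by $(*)$, we may assume that $|w(A)-\beta|\gtrsim1$ on a dense subfamily $\cG$ of some scale $k$. Restrict all $W_j$ to the rows in $\cG$; the relation in Claim~\ref{cl:koszul} persists. Fix $0<c<1/2$ with $\|\Delta\|_F^2\le n^{s-1-2c}$.

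Let $\Pi$ be the projection whose kernel is spanned by $V_{s-2}$ and the top $\lceil n^{s-1-c}\rceil$ left singular vectors of $W_{s-1}$. By \eqref{eq:norms}, $\|\Pi W_{s-1}\|^2\lesssim n^{1+c}/k$. By \eqref{eq:proj}, the same bound holds for $\|\Pi W_s\|^2$. Therefore $\|\Pi W_s\Delta\|_F^2\lesssim n^{s-c}/k$.

Claim~\ref{cl:koszul} and Lemma~\ref{lem:linear} now show that
\[
\diag(\beta-w(A))W_{s-1}=R+E,\qquad\rank R\ll n^{s-1},\quad\|E\|_F^2\ll n^s/k.
\]
Since $|\beta-w(A)|\gtrsim1$, the matrix $W_{s-1}$ has a decomposition of the same kind. Lemma~\ref{lem:shadow} gives $|\cG|\ll n^s$, a contradiction.
\end{poc}

No other direction can do substantially better than $w$.

\begin{claim}\label{cl:upper}
There is no unit vector $v$ such that $v(A)\lesssim1$ and $v(A)-\beta\gtrsim1$ on a dense subfamily of $\cF$.
\end{claim}
\begin{poc}
Suppose there is one, and put $\theta=n^{-1/10}$. By pigeonholing, we find a subfamily $\cG$ of some scale $k$ with $|\cG|\gtrsim\theta n^s$, on which $|v(A)-v_0|\le\theta$ for a number $v_0$ with $v_0-\beta\gtrsim1$. Restrict all $W_j$ to $\cG$, and let $H=W_sU_v$. By Lemma~\ref{lem:linear},
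\[
H=v_0W_{s-1}+R+E,\qquad\rank R=O(n^{s-3/2}),\quad\|E\|_F\le2\theta\|W_{s-1}\|_F.
\]
On the space indexed by $(s-1)$-sets we have $U_v^TU_v=U_vU_v^T+\diag(1-2\sum_{l\in S}v_l^2)$, where the first term on the right has rank at most $\binom n{s-2}$. So at most $\binom n{s-2}$ singular values of $U_v$ exceed $1$. Consequently $HH^T\preceq W_sW_s^T+R'$ for a symmetric matrix $R'$ of rank $O(n^{s-2})$.

Let $\Pi$ be the projection whose kernel is spanned by $V_{s-2}$ and the columns of $R$ and $R'$. By \eqref{eq:proj}, the matrix $\Pi(HH^T-\beta^2W_{s-1}W_{s-1}^T)\Pi$ has all eigenvalues at most $1$. Its rank is $O(n^{s-1})$, so
\[
\|\Pi H\|_F^2\le\beta^2\|\Pi W_{s-1}\|_F^2+O(n^{s-1}).
\]
On the other hand, Lemma~\ref{lem:shadow} with $\Pi W_{s-1}$ in the role of $E$ gives $\|\Pi W_{s-1}\|_F^2\ge|\cG|/(2k)$. This is $\gg n^{s-1}$, and by \eqref{eq:norms} it is $\gtrsim\|W_{s-1}\|_F^2$. Hence
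\[
(v_0-|\eta|)\|\Pi W_{s-1}\|_F\le\|\Pi H\|_F\le(\beta+|\eta|)\|\Pi W_{s-1}\|_F,
\]
contradicting $v_0-\beta\gtrsim1$.
\end{poc}

\subsection{Proof of Proposition~\ref{prop:uniform}}
Let $\cF_1$ consist of the members given by Claim~\ref{cl:plane}. For a subfamily $\cG$, let $\mu_\cG\in\R^n$ be the average of the characteristic vectors of its members.

\begin{claim}\label{cl:centroid}
Every dense $\cG\subseteq\cF_1$ satisfies $|\mu_\cG|^2=a_1+\eta$ and $|\mu_\cG-\beta w|\ll1$.
\end{claim}
\begin{poc}
For $A\in\cG$, the number $\mu_\cG(A)$ is the average of $|A\cap B|$ over $B\in\cG$, so $1\le\mu_\cG(A)\lesssim1$. Averaging over $A$ gives $|\mu_\cG|\ge1$. Thus $v=\mu_\cG/|\mu_\cG|$ satisfies $v(A)\lesssim1$ on $\cG$. By Claim~\ref{cl:upper} and $(*)$, we have $v(A)\le\beta+|\eta|$ for almost all $A\in\cG$. Averaging again gives $|\mu_\cG|\le\beta+|\eta|$. Both assertions now follow from $\langle\mu_\cG,w\rangle=\beta+\eta$ and $|w|\le1+O(1/n)$.
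\end{poc}

In particular, any two dense subfamilies of $\cF_1$ have averages at distance $\ll1$. So no point can split $\cF_1$ into two dense parts, and every coordinate of $\mu_{\cF_1}$ is $\eta$ or $1+\eta$. Let $X$ be the set of coordinates exceeding $1/2$. Then $|X|\le4|\mu_{\cF_1}|^2\lesssim1$, so the family $\cF_2=\{A\in\cF_1:X\subseteq A\}$ contains almost all members of $\cF$. By Theorem~\ref{thm:FW}, $\cF_2$ has all $s$ intersection sizes, and hence $|X|\le\ell_1$. Therefore $\lambda=a_1-|X|$ is a non-negative multiple of $1/s$.

Suppose that $\lambda=0$. Then $|X|=\ell_1$ and $L=\{\ell_1,\dots,\ell_1+s-1\}$. The sets $A\setminus X$ with $X\subseteq A\in\cF$ have size at least $s$, and no two share $s$ points. So there are at most $\binom{n-1}s$ of them, and each point outside $X$ lies in at most $\binom n{s-1}$ of them. The first bound shows that some $B\in\cF$ does not contain $X$. This $B$ meets every member of $\cF_2$ outside $X$, so $|\cF_2|\le|B|\binom n{s-1}\ll n^s$, a contradiction. Hence $\lambda\ge1/s$.

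Let $\cG\subseteq\cF_2$ be dense and of scale $k$. By Claim~\ref{cl:centroid}, the coordinates of $\mu_\cG$ outside $X$ are $\ll1$, and their squares sum to $\lambda+\eta$. Their sum is at most $k$, so Lemma~\ref{lem:degree} gives
\begin{equation}\label{eq:lambda}
\lambda\le\frac{k^2}n\cdot\frac{\binom ns}{|\cG|}+|\eta|.
\end{equation}
Let $k_0$ be the average size of a member of $\cF_2$. By Claim~\ref{cl:centroid} and Cauchy--Schwarz, the average size in any dense subfamily of $\cF_2$ is $k_0+\eta\sqrt n$. Applying $(*)$ to the functions $\pm(|A|-k_0)/\sqrt n$, we see that almost all members have size $k_0+\eta\sqrt n$. Also, \eqref{eq:lambda} implies $k_0\gtrsim\sqrt n$. We may therefore apply \eqref{eq:lambda} with $k=(1+\eta)k_0$ and $|\cG|=(1+\eta)\binom ns$, which gives $\lambda\le k_0^2/n+|\eta|$. Conversely, Cauchy--Schwarz on the coordinates of $\mu_{\cF_2}$ outside $X$ gives $(k_0-|X|)^2/n\le\lambda+|\eta|$. Thus $k_0=(1+\eta)\sqrt{\lambda n}$. \qed

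\section{Almost uniform families}\label{sec:design}
We recall some standard properties of Charlier polynomials (see~\cite{Sze}). By \eqref{eq:gf},
\begin{equation}\label{eq:expand}
C_j(t)=\sum_i\binom ji(-\lambda)^{j-i}(t)_i,\qquad(t)_j=\sum_i\binom ji\lambda^{j-i}C_i(t).
\end{equation}
They satisfy $C_{j+1}=(t-\lambda-j)C_j-j\lambda C_{j-1}$. They are orthogonal for the Poisson distribution of mean $\lambda$, under which $C_j^2$ has mean $j!\lambda^j$.

\begin{prop}\label{prop:design}
Let $\lambda=\frac1s\sum_i(\ell_i-i+1)>0$. Let $\cG\subseteq2^{[n]}$ be an $L$-intersecting family with $m=(1+\eta)\binom ns$ members, all of size $(1+\eta)\sqrt{\lambda n}$. Then $\prod_i(t-\ell_i)=C_s(t)$ for all large $n$.
\end{prop}

\subsection{Moment matrices}
We may assume $m\le\binom ns$. Note that $1/s\le\lambda\lesssim1$. Put $p=\sqrt{\lambda/n}$, and define
\[
\phi_l(A)=\frac{\mathbf 1_{l\in A}-p}{\sqrt{p(1-p)}},\qquad\phi_S=\prod_{l\in S}\phi_l.
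\]
Let $\Phi_j$ be the $\cG\times\binom{[n]}j$ matrix with entries $\phi_S(A)/\sqrt m$, and let $M_{ij}=\Phi_i^T\Phi_j$. Thus $M_{ij}(S,S')=\E\,\phi_S\phi_{S'}$, where $\E$ denotes the average over $\cG$. For every $A\in\cG$,
\begin{equation}\label{eq:diag}
\phi_l(A)^2\lesssim\sqrt n,\qquad\sum_l\phi_l(A)^2=(1+\eta)n,\qquad\sum_{|S|=s}\phi_S(A)^2=(1+\eta)\binom ns.
\end{equation}
For distinct $A,B\in\cG$ with $|A\cap B|=t$, we have
\[
\prod_l\big(1+zp\,\phi_l(A)\phi_l(B)\big)=\big(1+z(1-p)\big)^t(1-zp)^{|A\triangle B|}\Big(1+\frac{zp^2}{1-p}\Big)^{n-|A\cup B|}.
\]
Comparing coefficients with \eqref{eq:gf} gives
\begin{equation}\label{eq:kernel}
p^j\sum_{|S|=j}\phi_S(A)\phi_S(B)=\frac{C_j(t)}{j!}+\eta\qquad(j\le2s).
\end{equation}
The sum $\sum_l|\phi_l(A)\phi_l(B)|$ is $\lesssim\sqrt n$ for $A\ne B$ and $O(n)$ for $A=B$. So for $i,j\le s$,
\begin{equation}\label{eq:dom}
\|M_{ij}\|_F^2\le\sum_{|S|=i,\,|S'|=j}\big(\E|\phi_S\phi_{S'}|\big)^2\le\E_{A,B}\Big(\sum_l|\phi_l(A)\phi_l(B)|\Big)^{i+j}\lesssim n^{(i+j)/2}.
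\end{equation}
Call a $\binom{[n]}i\times\binom{[n]}j$ matrix $Y$ \emph{negligible} if $\|Y\|_F^2\ll n^{(i+j)/2}$. Let $M^\circ_{ii}=M_{ii}-I$, and let $M^\circ_{ij}=M_{ij}$ for $i\ne j$.

\begin{claim}\label{cl:lowrank}
For $1\le i\le s$ and $j\in\{i,i-1\}$, the matrix $M^\circ_{ij}$ is the sum of a negligible matrix and a matrix of rank $\lesssim n^{i-7/4}$.
\end{claim}
\begin{poc}
We first take $i=s$. By the choice of $\lambda$, the polynomial $g(t)=C_s(t)-\prod_r(t-\ell_r)$ has degree at most $s-2$, and it agrees with $C_s$ on $L$. Hence the symmetric matrix $R=\big(g(|A\cap B|)/(s!\,mp^s)\big)_{A,B\in\cG}$ has rank $O(n^{s-2})$, and its diagonal entries are $\ll1$. Since $1/(mp^s)=O(n^{-s/2})$, equations \eqref{eq:diag} and \eqref{eq:kernel} give
\[
\Phi_s\Phi_s^T=I+E+R,\qquad\|E\|_F^2\ll n^s.
\]
By polar decomposition, $M_{ss}=O^T(I+E+R)O$ for an $m\times\binom ns$ matrix $O$ with orthonormal rows. Here $\|I-O^TO\|_F^2=\binom ns-m\ll n^s$. Next, if $\Pi$ is the projection onto $\ker R$, then
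\[
\|\Phi_s^T\Pi\Phi_{s-1}\|_F^2\le\|\Phi_{s-1}\|_F^2+\|E\|_F\|M_{s-1,s-1}\|_F\ll n^{s-1/2}.
\]
So both $M^\circ_{ss}$ and $M^\circ_{s,s-1}$ are negligible up to a matrix of rank $O(n^{s-2})$. By \eqref{eq:dom} and the inequality $\|Y\|_1\le\sqrt{\rank Y}\,\|Y\|_F$, we obtain the case $i=s$ of the following statement:
\begin{equation}\label{eq:tracenorm}
M^\circ_{ij}=(\text{negligible})+Y_{ij},\qquad\|Y_{ij}\|_1\lesssim n^{(i-2)/2+(i+j)/4}.
\end{equation}

To descend, define $\partial Y=\frac1n\sum_lU_l^TYU_l$. Cauchy--Schwarz gives $\|\partial Y\|_F^2\le\frac sn\|Y\|_F^2$. We also have $\|\partial Y\|_1\le\frac sn\|Y\|_1$, as one checks on matrices of rank one. Moreover, $\partial I=(1-O(1/n))I$ and
\[
(\partial M_{i+1,j+1})(S,S')=\E\Big[\phi_S\phi_{S'}\cdot\frac1n\sum_{l\notin S\cup S'}\phi_l^2\Big].
\]
The last factor is $1+\eta$ by \eqref{eq:diag}, so $\partial M_{i+1,j+1}-M_{ij}$ is negligible by \eqref{eq:dom}. Hence \eqref{eq:tracenorm} holds for all $i\ge1$ by downward induction.

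Finally, let $\theta=n^{(i+j)/4-(i-2)/2-1/4}$. At most $\|Y_{ij}\|_1/\theta\lesssim n^{i-7/4}$ singular values of $Y_{ij}$ exceed $\theta$. The squares of the others sum to at most $\theta\|Y_{ij}\|_1\ll n^{(i+j)/2}$.
\end{poc}

\subsection{The family is an approximate design}
Put $\tau(S)=\E\phi_S$ and $x_a=n^{-a/2}\sum_{|S|=a}\tau(S)^2$.

\begin{claim}\label{cl:moments}
We have $x_a\ll1$ for $1\le a\le2s-2$.
\end{claim}
\begin{poc}
We use induction on $a$. Let $T_{ij}$ be the $\binom{[n]}i\times\binom{[n]}j$ matrix whose $(S,S')$ entry is $\tau(S\cup S')$ if $S\cap S'=\emptyset$, and $0$ otherwise. It is negligible if and only if $x_{i+j}\ll1$. We have $\phi_l^2=1+\kappa\phi_l$ with $\kappa^2=O(\sqrt n)$, so
\[
M_{ij}(S,S')=\sum_{Z\subseteq S\cap S'}\kappa^{|Z|}\,\tau\big((S\triangle S')\cup Z\big).
\]
Consider the terms with $|S\cap S'|=u\ge1$ and $|Z|=r$. They involve sets of size $b=i+j-2u+r<i+j$, and each such set occurs $O(n^{u-r})$ times. Their squares therefore sum to $O(n^{r/2+u-r+b/2}x_b)=O(n^{(i+j)/2}x_b)$. The terms with $b=0$ form the identity matrix when $i=j$, and do not occur otherwise. By the induction hypothesis,
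\begin{equation}\label{eq:overlap}
M^\circ_{ij}-T_{ij}\text{ is negligible whenever }1\le i+j\le a.
\end{equation}

Now fix $i=\lceil a/2\rceil\le s-1$ and $j=i-1$. Since $2j<a$, the matrix $M^\circ_{jj}$ is negligible. So for every $h\le s$ and every projection $Q$ of rank $\ll n^j$,
\begin{equation}\label{eq:flat}
\|M_{hj}Q\|_F^2=\langle\Phi_h\Phi_h^T,\Phi_jQ\Phi_j^T\rangle\le\|M_{hh}\|_F\|QM_{jj}Q\|_F\ll n^{(h+j)/2}.
\end{equation}

Suppose that $a$ is odd, so that $a=i+j$. By Claim~\ref{cl:lowrank}, there is a projection $Q$ of rank $\lesssim n^{i-7/4}\ll n^j$ such that $M_{ij}(I-Q)$ is negligible. By \eqref{eq:flat}, so is $M_{ij}Q$. Hence $T_{ij}$ is negligible, and $x_a\ll1$.

Suppose now that $a=2i$. Let $\cT\in(\R^n)^{\otimes2i}$ be the symmetric tensor with entry $\tau(\{l_1,\dots,l_{2i}\})$ at each tuple of distinct indices, and $0$ elsewhere. By \eqref{eq:dom}, $|\cT|^2=(2i)!\,n^ix_a\lesssim n^i$. Its flattening with $h$ row indices is obtained from $T_{h,2i-h}$ by repeating each row $h!$ times and each column $(2i-h)!$ times, and adding zero rows and columns. We define two projections.
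\begin{itemize}
\item By Claim~\ref{cl:lowrank} and \eqref{eq:overlap}, there is a projection $P$ on $(\R^n)^{\otimes i}$ of rank $\lesssim n^{i-7/4}$ with $|\cT-P\cT|^2\ll n^i$.
\item Flatten $\cT$ with $j$ row indices. Let $Q$ be the projection of $(\R^n)^{\otimes j}$ onto the span of the left singular vectors with singular value above $n^{5/8}$. Then $\rank Q\lesssim n^{i-5/4}\ll n^j$. So $|Q\cT|^2\ll n^i$, by \eqref{eq:overlap} and \eqref{eq:flat} with $h=i+1$.
\end{itemize}
By symmetry of $\cT$, these estimates hold whichever tensor factors the projections act on. Divide the $2i$ factors into groups $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ of sizes $j,1,j,1$, and put
\[
\cT_1=P_{\mathsf{ab}}(I-Q)_{\mathsf c}\cT,\qquad\cT_2=P_{\mathsf{cb}}(I-Q)_{\mathsf a}\cT,
\]
where the subscripts indicate the factors acted on. Both tensors are at distance $\ll n^{i/2}$ from $\cT$. Lemma~\ref{lem:tensor} applies with $r=\rank P$ and $\sigma=n^{5/8}$, and gives $|\langle\cT_1,\cT_2\rangle|\lesssim n^{i-1/2}$. Therefore $|\cT|^2\ll n^i$, that is, $x_a\ll1$.
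\end{poc}

\begin{proof}[Proof of Proposition~\ref{prop:design}]
Let $t=|A\cap B|$ for a uniformly random pair of distinct members of $\cG$. For $1\le a\le2s-2$,
\[
\lambda^{a/2}x_a=p^a\,\E_{A,B}\sum_{|S|=a}\phi_S(A)\phi_S(B).
\]
The pairs with $A=B$ contribute $\lesssim n^{a/2}/m\ll1$. By \eqref{eq:kernel} and Claim~\ref{cl:moments}, the mean of $C_a(t)$ is $\eta$. So for every polynomial of degree at most $2s-2$ with coefficients of absolute value $\lesssim1$, its mean at $t$ differs from its Poisson mean by $\eta$.

Write $\prod_r(t-\ell_r)=C_s(t)+\sum_{i\le s-2}b_iC_i(t)$. For $i\le s-2$, the polynomial $C_i(t)\prod_r(t-\ell_r)$ vanishes on $L$, and its Poisson mean is $b_i\,i!\lambda^i$. Thus $|b_i|\ll1$. But $s\lambda$ is an integer, so $s^sb_i$ is an integer by \eqref{eq:expand}. Hence $b_i=0$ for large $n$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:stab}}
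Suppose that Theorem~\ref{thm:stab} fails for some $s$ and $\varepsilon$. Letting $\gamma\to\infty$, we obtain counterexamples with $n\to\infty$ and $\ell_s=n^{o(1)}$. Take $X$ and $\lambda>0$ from Proposition~\ref{prop:uniform}. Keep the members described there and delete $X$ from each. The resulting family on $[n]\setminus X$ has intersection sizes $\ell_i-|X|$, and it satisfies the hypotheses of Proposition~\ref{prop:design}. So the zeros of $C_s$ are the integers $\ell_i-|X|$, contradicting Theorem~\ref{thm:charlier}. This proves Theorem~\ref{thm:stab}.

Since $\ell_s\ge2$, a large enough $\gamma$ also ensures $n\ge3s^2$. Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:stab}, together with Theorem~\ref{thm:GLX} for $L=\{0,\dots,s-1\}$. \qed

\section{Zeros of Charlier polynomials}\label{sec:zeros}
In this section we prove Theorem~\ref{thm:charlier}. No asymptotic conventions are used. Suppose that all zeros of $C_s$ are integers. By \eqref{eq:expand}, their sum is $s\lambda+\binom s2$ and their product is $\lambda^s$. So $\lambda$ is an integer, and $P(y)=C_s(\lambda+y)$ has integer zeros $y_1<\dots<y_s$.

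\subsection{Degrees three and four}
For $s=3$, we have $P(y)=(y)_3-\lambda(3y-2)$. Then $P(0)>0>P(1)$, a contradiction.

For $s=4$, we have $P(y)=(y)_4-\lambda(6y^2-14y+6)+3\lambda^2$. Here $P(2)=3\lambda^2-2\lambda>0$ and $P(1+\sqrt{\lambda+1})=-\lambda(2\lambda+3)<0$. So $P$ has a zero $y>2$ with $y^2-2y<\lambda$, and $y$ is an integer by assumption. Subtracting $P(y)=0$, we find
\[
P(3-y)=4\lambda(2y-3)>0,\qquad P(2-y)=4(y-1)(y^2-2y-\lambda)<0.
\]
Again $P$ has a zero strictly between two consecutive integers.

\subsection{Degrees at least five}
Let $s\ge5$. We first show that $\lambda$ is large.

\begin{claim}\label{cl:primes}
Every prime $q\le s$ divides $\lambda$. Consequently $\lambda\ge\max\{30,s(s-1)\}$.
\end{claim}
\begin{poc}
The three-term recurrence gives $C_s\equiv C_qC_{s-q}\pmod q$, and \eqref{eq:expand} gives $C_q\equiv t^q-t-\lambda\pmod q$. As $C_s$ splits into linear factors, $C_q$ has a root modulo $q$. Hence $q\mid\lambda$. The product of the primes up to $s$ is at least $s(s-1)$ for $5\le s<20$ by inspection. For $s\ge20$, it is at least $30\cdot\frac s2\cdot\frac s4$ by Bertrand's postulate.
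\end{poc}

Put $h=\lambda^{-1/2}$. By Claim~\ref{cl:primes},
\[
h<0.183,\qquad h(s-1)\le1,\qquad hs\le1.1.
\]
Let $N=\diag(0,1,\dots,s-1)$. Let $H$ be the symmetric tridiagonal matrix with zero diagonal and $H_{j-1,j}=\sqrt j$ for $1\le j<s$. By the recurrence, $P$ is the characteristic polynomial of $N+\sqrt\lambda H$. The characteristic polynomial of $H$ is the Hermite polynomial $\mathrm{He}_s$.

Fix $i$. Let $\nu(t)$ be the $i$-th smallest eigenvalue of $H+tN$, which is simple, and let $(v_0,\dots,v_{s-1})$ be a unit eigenvector. Then $\xi=\nu(0)$ is a zero of $\mathrm{He}_s$, and $\nu(h)=hy_i$. Conjugation by $\diag((-1)^j)$ shows that $\nu(-h)=-hy_{s+1-i}$. Define
\[
u=\nu'=\sum_jjv_j^2,\qquad\sigma^2=\sum_jj^2v_j^2-u^2,\qquad z=\nu-tu.
\]

\begin{claim}\label{cl:sumrule}
We have $6u-2(s-1)=z^2+tz(s-u)+2t^2\sigma^2$.
\end{claim}
\begin{poc}
Set $v_{-1}=v_s=0$ and $r_j=\sqrt j\,v_{j-1}v_j$. The eigenvalue equation gives
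\[
(\nu-tj)v_j^2=r_j+r_{j+1},\qquad(\nu-tj)(r_{j+1}-r_j)=(j+1)v_{j+1}^2-jv_{j-1}^2.
\]
The first identity yields $\sum_jr_j=z/2$ and $\sum_j(2j-1)r_j=\nu u-t(\sigma^2+u^2)$. Multiply the second by $s-j$ and sum over $0\le j<s$. After summation by parts, this reads
\[
\sum_jr_j\big(\nu+st-t(2j-1)\big)=3u+1-s.
\]
Substituting the two sums and $\nu=z+tu$ proves the claim.
\end{poc}

The average of $6u-2(s-1)$ over $t\in[-h,h]$ is
\[
J=3(y_i+y_{s+1-i})-2(s-1).
\]
This is an integer, and $J\equiv s-1\pmod3$.

\begin{claim}\label{cl:J}
If $0\le\xi\le1.3$, then $\xi^2-e\le J\le\xi^2+e+\frac16$, where $e=h(1.25\xi+0.43)$.
\end{claim}
\begin{poc}
Let $\Theta=6\max|u(t)-u(0)|$ and $\zeta=\max|z(t)-\xi|$, with both maxima taken over $[-h,h]$. We have $0\le u\le s-1$ and $z(t)-\xi=\int_0^t(u(r)-u(t))\,dr$. Therefore
\[
|z(t)-\xi|\le|t|\min\{s-1,\Theta/3\},\qquad\text{and so}\qquad\zeta\le\min\{1,0.061\Theta\}.
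\]
Also $\sigma^2\le(s-1)^2/4$, so $2t^2\sigma^2\le t^2/(2h^2)$. By Claim~\ref{cl:sumrule},
\[
\Theta\le2\xi\zeta+\zeta^2+1.1(\xi+\zeta)+0.5\le4.7\zeta+1.93.
\]
Hence $\Theta\le3$, which gives $|z-\xi|\le|t|$ and $|u-u(0)|\le1/2$.

We now average the three terms in Claim~\ref{cl:sumrule}. The average of $z^2$ is within $\xi h+h^2/3$ of $\xi^2$. Since $t\xi(s-u(0))$ has average zero, the average of $tz(s-u)$ is at most $sh^2/3+\xi h/4$ in absolute value. The average of $2t^2\sigma^2$ lies in $[0,\frac16]$. Finally, $(s+1)h/3\le0.43$.
\end{poc}

Let $\xi_*$ be the smallest positive zero of $\mathrm{He}_s$. Let $p_1$ and $p_2$ be the sums of $\xi^{-2}$ and $\xi^{-4}$ over the positive zeros, so that $1/p_1\le\xi_*^2\le p_1/p_2$. The three lowest nonzero coefficients of $\mathrm{He}_s$ give $(p_1,p_2)=(\frac s2,\frac{s(s+1)}6)$ for even $s$, and $(p_1,p_2)=(\frac{s-1}6,\frac{(s-1)(s+2)}{90})$ for odd $s$. Thus
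\[
\frac2s\le\xi_*^2\le\frac3{s+1}\quad(s\text{ even}),\qquad\frac6{s-1}\le\xi_*^2\le\frac{15}{s+2}\quad(s\text{ odd}).
\]

If $s\ge6$ is even, choose $i$ so that $\xi=\xi_*$. Then $\xi^2\le3/7$ and $e\le1.25h<\min\{2/s,0.23\}$. Claim~\ref{cl:J} gives $0<J<1$, which is impossible.

If $s$ is odd, first choose $i$ so that $\xi=0$. Claim~\ref{cl:J} gives $|J|<1$, so $J=0$ and $s\equiv1\pmod3$. In particular, $s\ge7$. Now choose $i$ so that $\xi=\xi_*$. Then $\xi^2\le5/3$ and $e\le2.06h<\min\{6/(s-1),0.38\}$. Hence $0<J<3$, contradicting $J\equiv s-1\equiv0\pmod3$. This proves Theorem~\ref{thm:charlier}. \qed

\end{document}
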